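\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\To}{\rightrightarrows}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\gra}{gra}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{\sffamily The converse of Stegall's theorem on monotone operators}
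\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Stegall showed that maximally monotone operators on a Banach space $X$ are generically single-valued whenever all minimal weak$^*$ usco maps into $X^*$ are. We prove the converse in every Banach space, for usco maps whose domain has $\pi$-weight at most the density of $X$. This characterizes the spaces on which all maximally monotone operators are generically single-valued. These spaces form a class that is stable under closed subspaces and finite powers, and they are exactly the spaces $X$ for which $X\times\ell_2(\dens X)$ is weak Asplund.
\end{abstract}

\noindent{\bfseries 2020 Mathematics Subject Classification:}
Primary 47H05, 46B26; Secondary 46G05, 54C60, 54E52.

\smallskip
\noindent{\bfseries Keywords:}
Baire category, G\^ateaux differentiability, generic single-valuedness, maximally monotone operator, minimal usco, Stegall's class, weak Asplund space.

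\section{Introduction}

In what follows,
\[
\text{$X$ is an infinite-dimensional real Banach space and }\kappa:=\dens X,
\]
where $\dens X$ is the least cardinality of a dense subset of $X$. The dual space is $X^*$ and the pairing is $\scal{\cdot}{\cdot}$. We write $B_X$ for the closed unit ball and $B(x,r)$ for an open ball. The letters $Y$ and $E$ denote arbitrary real Banach spaces.

An operator $A\colon Y\To Y^*$, with graph $\gra A$, domain $\dom A$ and range $\ran A$, is \emph{monotone} if $\scal{x-y}{x^*-y^*}\geq0$ for all $(x,x^*),(y,y^*)\in\gra A$. It is \emph{maximally monotone} if, in addition, it has no proper monotone extension.

Let $Z$ be a topological space. A map $\Phi\colon Z\To Y^*$ is an \emph{usco} if its values are nonempty and weak$^*$ compact, and $\{z\mid\Phi(z)\subseteq W\}$ is open for each weak$^*$ open set $W$. An usco is \emph{minimal} if its graph does not properly contain the graph of another usco on $Z$. A set-valued map is \emph{generically single-valued} on $Z$ if its values are singletons outside a meagre subset of $Z$. A \emph{$\pi$-base} of $Z$ is a family of nonempty open sets such that each nonempty open set contains one of them. The \emph{$\pi$-weight} of $Z$ is the least cardinality of a $\pi$-base.

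Three properties of Banach spaces will be compared.

\begin{definition}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item $Y$ is \emph{weak Asplund} if each continuous convex function on a nonempty open convex subset of $Y$ is G\^ateaux differentiable outside a meagre set.
\item $Y$ has \emph{property $(M)$} if each maximally monotone operator $A\colon Y\To Y^*$ is generically single-valued on $\inte\dom A$.
\item $Y$ has \emph{property $(S_\lambda)$} if each minimal usco from a Baire space of $\pi$-weight at most $\lambda$ into $Y^*$ is generically single-valued. If this holds for all $\lambda$, then $Y$ belongs to \emph{Stegall's class}.
\end{enumerate}
\end{definition}

\begin{fact}[Stegall]\label{f:stegall}
\emph{(See \cite{St} and \cite[Chapter~3]{Fa}.)}
Each space in Stegall's class has property $(M)$, and each space with property $(M)$ is weak Asplund. Stegall's class contains all Asplund spaces, and hence all Hilbert spaces.
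\end{fact}

The problem of deciding which Banach spaces have property $(M)$ goes back to the work of Zarantonello \cite{Za} and Kenderov \cite{Ke74} in the early 1970s. Its counterpart for convex functions was put forward by Phelps \cite{Ph78}. Property $(M)$ holds when there is an equivalent norm with strictly convex dual norm (Kenderov \cite{Ke76}), in Asplund spaces (Kenderov \cite{Ke77}), when the dual is weak$^*$ fragmentable (Ribarska \cite{Ri}), and when there is an equivalent G\^ateaux smooth norm (Preiss, Phelps and Namioka \cite{PPN}). Each of these hypotheses places the space in Stegall's class. Under additional set-theoretic assumptions, Kenderov, Moors and Sciffer \cite{KMS} found a space in Stegall's class whose dual is not weak$^*$ fragmentable, and Kalenda \cite{Ka} found a weak Asplund space outside Stegall's class. The idea of imposing Stegall's condition only on domains of small weight is taken from Kalenda's work.

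As far as we know, no characterization of $(M)$ has been available, and it has not been known whether $(M)$ passes to closed subspaces or to squares. For weak Asplund spaces, the subspace problem is recorded in \cite[p.~170]{Fa}; see also \cite{KL}.

We solve the characterization problem by showing that Stegall's condition, restricted in this way, is also necessary. No additional axiom of set theory is used.

\begin{theorem}[Converse of Stegall's theorem]\label{t:intro}
The following are equivalent.
\begin{enumerate}
\item $X$ has property $(M)$.
\item Each maximally monotone operator on $X$ with full domain and bounded range is generically single-valued.
\item $X$ has property $(S_\kappa)$.
\item Each minimal usco from a nonempty open subset of $X$ into $X^*$ is generically single-valued.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication (ii)$\Rightarrow$(iii). It requires us to turn an arbitrary minimal usco, whose domain has no linear structure, into a monotone operator on a space about whose geometry nothing is assumed.

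Section~\ref{s:aux} recalls the tools that we need. In Section~\ref{s:sep} we show that every Banach space carries a single bounded monotone map that compensates for the nonconvexity of a rich family of bump functions. Section~\ref{s:key} uses these bumps to encode a given usco. Theorem~\ref{t:intro} is proved in Section~\ref{s:main}, where we also deduce that $(M)$ passes to closed subspaces and finite powers. In Section~\ref{s:convex} we turn to convex functions and prove that $X$ has $(M)$ if and only if $X\times\ell_2(\kappa)$ is weak Asplund (Theorem~\ref{t:hilbert}).

Our remaining notation is standard. We put $t_+=\max\{t,0\}$ and $\NN=\{1,2,\ldots\}$, and $\partial f$ is the subdifferential of a convex function $f$. We fix a selection $j\colon X\to X^*$ of the duality map $\partial(\frac12\|\cdot\|^2)$. Thus $j$ is monotone, $\|j(u)\|=\|u\|$, and
\begin{equation}\label{e:j}
\scal{u-v}{j(u)}\geq\tfrac12\|u\|^2-\tfrac12\|v\|^2,\quad\forall u,v\in X.
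\end{equation}

\section{Auxiliary facts}\label{s:aux}

\begin{fact}\label{f:usco}
\emph{(See \cite[Section~3.1]{Fa}.)}
Let $\Phi\colon Z\To Y^*$ be an usco.
\begin{enumerate}
\item $\Phi$ contains a minimal usco.
\item $\Phi$ is minimal if and only if, whenever $U\subseteq Z$ is open and $W\subseteq Y^*$ is a weak$^*$ open set that meets $\Phi(U)$, there is a nonempty open set $V\subseteq U$ with $\Phi(V)\subseteq W$.
\item If $\Phi$ is minimal, then so are its restrictions to open sets, and so is $T^*\circ\Phi$ for each bounded linear operator $T\colon E\to Y$.
\end{enumerate}
\end{fact}

\begin{fact}[Banach]\label{f:banach}
\emph{(See \cite[\S10]{Ku}.)}
If $M$ is a nonmeagre subset of a topological space, then there is a nonempty open set $U$ such that $M\cap V$ is nonmeagre for each nonempty open set $V\subseteq U$.
\end{fact}

\begin{lemma}\label{l:local}
Let $\Phi\colon Z\To Y^*$ be a minimal usco and let $M\subseteq Z$ be nonmeagre. Then the set $U$ in Fact~\ref{f:banach} can be chosen so that $\Phi(U)$ is bounded.
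\end{lemma}

\begin{proof}
The sets $Z_n=\{z\mid\Phi(z)\cap nB_{Y^*}\neq\varnothing\}$ are closed and cover $Z$. Their boundaries are nowhere dense, so $M\cap\inte Z_n$ is nonmeagre for some $n$. By Fact~\ref{f:usco}(ii), $\Phi(\inte Z_n)\subseteq nB_{Y^*}$. Now apply Fact~\ref{f:banach} in $\inte Z_n$.
\end{proof}

\begin{fact}[Debrunner--Flor]\label{f:DF}
\emph{(See \cite{DF} or \cite[Lemma~1.7]{Ph97}.)}
Let $C\subseteq X^*$ be nonempty, convex and weak$^*$ compact, let $G\subseteq X\times C$ be monotone, and let $x\in X$. Then $G\cup\{(x,x^*)\}$ is monotone for some $x^*\in C$.
\end{fact}

\begin{corollary}\label{c:DF}
Each monotone operator $X\To X^*$ with bounded range has a maximally monotone extension with full domain and bounded range.
\end{corollary}

\begin{proof}
Let $C$ be a closed ball containing the range. Take an extension $A$ whose graph is maximal among the monotone subsets of $X\times C$. By Fact~\ref{f:DF}, $\dom A=X$. Given $x\in X$ and $x^*\notin C$, choose $h\in X$ with $\scal{h}{x^*}>\sup\scal{h}{C}$. Then $\scal{h}{y^*-x^*}<0$ for $y^*\in A(x+h)$, so $(x,x^*)$ cannot be added to $\gra A$. Hence $A$ is maximally monotone.
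\end{proof}

\begin{fact}\label{f:mm}
\emph{(See \cite[Chapters~2 and~7]{Ph93}.)}
The restriction of a maximally monotone operator to the interior of its domain is an usco.
\end{fact}

The next proposition is the familiar part of the theory. We repeat the arguments in order to keep track of the cardinal $\lambda$.

\begin{proposition}\label{p:easy}
Let $\lambda$ be an infinite cardinal.
\begin{enumerate}
\item If each minimal usco from a nonempty open subset of $Y$ into $Y^*$ is generically single-valued, then $Y$ has $(M)$. This hypothesis holds when $Y$ has $(S_\lambda)$ and $\dens Y\leq\lambda$.
\item If $Y$ has $(S_\lambda)$, then so does each closed subspace $E$ of $Y$.
\item Let $T_n\colon E_n\to Y$, $n\in\NN$, be bounded linear operators whose ranges span a dense subspace of $Y$. If each Banach space $E_n$ has $(S_\lambda)$, then so does $Y$.
\end{enumerate}
\end{proposition}

\begin{proof}
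(i): Let $A$ be maximally monotone with $\inte\dom A\neq\varnothing$. By Facts~\ref{f:mm} and~\ref{f:usco}(i), its restriction to $\inte\dom A$ contains a minimal usco $\Phi$. It suffices to show that $\Phi(x)=\{x^*\}$ implies $Ax=\{x^*\}$. Let $y^*\in Ax$ and $h\in Y$, and choose $x_t^*\in\Phi(x+th)$ for small $t>0$. Then $\scal{h}{x_t^*-y^*}\geq0$, and $x_t^*\to x^*$ weak$^*$ as $t\downarrow0$. Thus $\scal{h}{x^*-y^*}\geq0$ for all $h$, and so $y^*=x^*$. The last assertion holds because an open subset of $Y$ is a Baire space of $\pi$-weight at most $\lambda$.

(ii): Suppose that $Z$ is a Baire space of $\pi$-weight at most $\lambda$, and that a minimal usco $\Phi\colon Z\To E^*$ is multivalued on a nonmeagre set. By Lemma~\ref{l:local} we may assume that $\Phi(Z)\subseteq cB_{E^*}$. Then $z\mapsto\{y^*\in cB_{Y^*}\mid y^*|_E\in\Phi(z)\}$ is an usco. Let $\Psi$ be a minimal usco contained in it. The usco $z\mapsto\Psi(z)|_E$ is contained in $\Phi$ and therefore equals $\Phi$. So $\Psi$ is multivalued wherever $\Phi$ is, which contradicts $(S_\lambda)$ for $Y$.

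(iii): The operators $T_n^*$ separate the points of $Y^*$. Hence a minimal usco $\Phi$ into $Y^*$ is single-valued wherever all the minimal uscos $T_n^*\circ\Phi$ are.
\end{proof}

\section{Monotonically separated sets}\label{s:sep}

\begin{definition}
A bounded set $P\subseteq X$ is \emph{monotonically separated} if there is a bounded map $t\colon P\to X^*$ such that
\[
\scal{p-q}{t(p)-t(q)}\geq1\quad\text{for all distinct }p,q\in P.
\]
\end{definition}

This property can be checked lexicographically.

\begin{lemma}\label{l:lex}
Let $P\subseteq X$ be bounded, let $\delta>0$, and let $t_1,\ldots,t_m\colon P\to B_{X^*}$. Suppose that for any distinct $p,q\in P$ there is $i$ such that
\[
\scal{p-q}{t_i(p)-t_i(q)}\geq\delta
\quad\text{and}\quad
\scal{p-q}{t_l(p)-t_l(q)}\geq0\ \text{ for all }l<i.
\]
Then $P$ is monotonically separated.
\end{lemma}

\begin{proof}
Choose $a\in\left]0,1\right[$ with $2a\diam P\leq(1-a)\delta/2$, and put $t=\sum_{l=1}^m a^lt_l$. For $p,q,i$ as above,
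\[
\scal{p-q}{t(p)-t(q)}\geq a^i\Big(\delta-\frac{2a}{1-a}\diam P\Big)\geq\frac{a^m\delta}{2}.
\]
A multiple of $t$ has the required property.
\end{proof}

Decompositions into countably many pieces indexed by rational data are a standard device in renorming theory; see \cite{MOTV}. The point of the next result is that it needs no hypothesis on $X$.

\begin{proposition}\label{p:dense}
Some dense subset of $X$ is a countable union of monotonically separated sets.
\end{proposition}

\begin{proof}
Choose a transfinite sequence $(v_\alpha)$ with dense linear span such that
\[
v_\alpha\notin X_\alpha:=\overline{\operatorname{span}}\{v_\beta\mid\beta<\alpha\},
\]
where $X_0=\{0\}$. Let $d_\alpha$ be the distance function of $X_\alpha$. It is convex and $1$-Lipschitz. For fixed $x$, the map $\alpha\mapsto d_\alpha(x)$ is nonincreasing, and $d_\beta(x)=\inf_{\gamma<\beta}d_\gamma(x)$ at each limit ordinal $\beta$. Call $\alpha$ a \emph{drop} of $x$ if $d_\alpha(x)>d_{\alpha+1}(x)$.

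A \emph{chain} for $x$ is a finite list $(\alpha_1,\delta_1),\ldots,(\alpha_k,\delta_k)$, with ordinals $\alpha_1<\cdots<\alpha_k$ and positive rationals $\delta_l$, such that
\begin{equation}\label{e:chain}
d_{\alpha_l}(x)-d_{\alpha_l+1}(x)>2\delta_l
\quad\text{and}\quad
d_{\beta_l}(x)-d_{\alpha_l}(x)<\delta_l
\qquad(1\leq l\leq k).
\end{equation}
Here $\beta_1=0$, and $\beta_l=\alpha_{l-1}+1$ for $l>1$.

We show by induction that each drop $\alpha$ of $x$ is the last ordinal of a chain for $x$. Choose a positive rational $\delta$ with $d_\alpha(x)-d_{\alpha+1}(x)>2\delta$. Let $\beta\leq\alpha$ be the least ordinal with $d_\beta(x)-d_\alpha(x)<\delta$. If $\beta=0$, then $(\alpha,\delta)$ alone is a chain. Otherwise, by minimality, $\beta$ is not a limit ordinal, and $\beta=\gamma+1$ for a drop $\gamma<\alpha$ of $x$. We then append $(\alpha,\delta)$ to a chain that ends with $\gamma$.

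Next, consider chains for two points $x$ and $y$ whose first $l-1$ ordinals agree, so that they share the same $\beta_l$. Suppose that their $l$th entries are $(\alpha,\delta)$ and $(\alpha',\delta)$, respectively. Let $x^*\in\partial d_\alpha(x)$ and $y^*\in\partial d_{\alpha'}(y)$. Then
\[
\scal{x-y}{x^*-y^*}\geq d_\alpha(x)-d_\alpha(y)+d_{\alpha'}(y)-d_{\alpha'}(x).
\]
The right-hand side vanishes if $\alpha=\alpha'$. If $\alpha'<\alpha$, it is at least
\[
\big[d_{\alpha'}(y)-d_{\alpha'+1}(y)\big]-\big[d_{\beta_l}(x)-d_\alpha(x)\big],
\]
which exceeds $\delta$ by \eqref{e:chain}. By symmetry,
\begin{equation}\label{e:gap}
\scal{x-y}{x^*-y^*}\geq
\begin{cases}0,&\text{if }\alpha=\alpha';\\ \delta,&\text{if }\alpha\neq\alpha'.\end{cases}
\end{equation}

Let $D$ be the set of nonzero finite rational combinations of the vectors $v_\alpha$. It is dense in $X$. Write $x\in D$ as $x=\sum_{i=1}^nq_iv_{\gamma_i}$, with $\gamma_1>\cdots>\gamma_n$ and all $q_i\neq0$. Put $x^{(i)}=\sum_{h\geq i}q_hv_{\gamma_h}$. Since
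\[
d_{\gamma_i}(x^{(i)})=|q_i|\,d_{\gamma_i}(v_{\gamma_i})>0=d_{\gamma_i+1}(x^{(i)}),
\]
we can fix a chain for $x^{(i)}$ that ends with $\gamma_i$. Concatenate these $n$ chains, in the order $i=1,\ldots,n$, into one list of length $m$. If the $l$th entry of this list has ordinal $\alpha$ and comes from the $i$th chain, choose $t_l(x)\in\partial d_\alpha(x^{(i)})\subseteq B_{X^*}$.

The \emph{type} of $x$ consists of the integer part of $\|x\|$, the coefficients $q_1,\ldots,q_n$, the lengths of the $n$ chains, and the rationals in the list. There are only countably many types.

Let $x\neq y$ have the same type. The type and the last ordinals of the chains determine the vector, so the two lists differ. Let $k$ be the first position at which they do. Suppose that a position $l\leq k$ lies in the $i$th chain. Then the first $i-1$ chains of $x$ and $y$ agree, and hence $x-y=x^{(i)}-y^{(i)}$. Apply \eqref{e:gap} to $x^{(i)}$ and $y^{(i)}$. It shows that $\scal{x-y}{t_l(x)-t_l(y)}$ is nonnegative for $l<k$, and that for $l=k$ it is at least the smallest rational in the list. By Lemma~\ref{l:lex}, the vectors of any one type form a monotonically separated set.
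\end{proof}

\begin{corollary}\label{c:cluster}
There is a sequence $(P_k)_{k\in\NN}$ of monotonically separated sets such that each nonempty open subset of $X$ contains $\kappa$ points of a single set $P_k$.
\end{corollary}

\begin{proof}
Fewer than $\kappa$ vectors never span a dense subspace of $X$. So Riesz's lemma and the Hahn--Banach theorem give $e_\alpha\in B_X$ and $u_\alpha\in B_{X^*}$, for $\alpha<\kappa$, such that $\scal{e_\alpha}{u_\alpha}\geq\frac34$ and $\scal{e_\beta}{u_\alpha}=0$ for $\beta<\alpha$. It follows that
\begin{equation}\label{e:riesz}
\scal{e_\alpha-e_\beta}{u_\alpha-u_\beta}\geq\tfrac34+\tfrac34-1=\tfrac12
\quad\text{whenever }\alpha\neq\beta.
\end{equation}
Let $P$ be one of the sets from Proposition~\ref{p:dense}, with associated map $t$ bounded by $L\geq1$. Let $s$ be a rational with $0<s\leq1/(8L)$. For distinct $p,q\in P$ and all $\alpha,\beta$,
\begin{equation}\label{e:shift}
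\scal{(p+se_\alpha)-(q+se_\beta)}{t(p)-t(q)}\geq1-4sL\geq\tfrac12.
\end{equation}
In particular, the point $p+se_\alpha$ determines both $p$ and $\alpha$. Put $t_1(p+se_\alpha)=t(p)/L$ and $t_2(p+se_\alpha)=u_\alpha$. By \eqref{e:riesz}, \eqref{e:shift} and Lemma~\ref{l:lex}, the set $\{p+se_\alpha\mid p\in P,\ \alpha<\kappa\}$ is monotonically separated.

There are countably many such sets. Each nonempty open set contains a point $p$ of some $P$, and hence contains all the points $p+se_\alpha$ once $s$ is small.
\end{proof}

We now isolate the structure needed for the main construction.

\begin{definition}\label{d:bump}
Let $\Delta\colon X\times X\to\left[0,+\infty\right[$. A \emph{bump system for $\Delta$} is a sequence $(P_k,r_k,\theta_k)_{k\in\NN}$, with $P_k\subseteq X$ and $r_k,\theta_k\in\left]0,1\right]$, that has the following properties.
\begin{itemize}
\item[(B1)] Each nonempty open subset of $X$ contains $\kappa$ points of a single set $P_k$. Distinct points of $P_k$ are at distance at least $2r_k$.
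\item[(B2)] Let $p\in P_k$, $0<r\leq r_k$ and $b=\frac12\theta_k\big(r^2-\|\cdot-p\|^2\big)_+$. For each $x\in B(p,r)$ there is $s\in B_{X^*}$ such that
\[
b(y)\geq b(x)+\scal{y-x}{s}-\Delta(x,y),\quad\forall y\in X.
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{p:bump}
There are a bounded monotone map $R\colon X\to X^*$ and a bump system for $\Delta(x,y)=\scal{x-y}{Rx-Ry}$.
\end{proposition}

\begin{proof}
Take the sets $P_k$ from Corollary~\ref{c:cluster}. Fix $k$, and let $t$ be the map associated with $P_k$, bounded by $L$. Distinct points of $P_k$ are at distance at least $1/(2L)$. Choose $r_k\in\left]0,1\right]$ so small that
\[
4r_kL+2r_k(\diam P_k+2r_k)<1.
\]
Then the closed balls of radius $r_k$ centred at the points of $P_k$ are pairwise disjoint. On the ball centred at $p$, define
\begin{equation}\label{e:Rk}
R_kx=t(p)+j(x-p).
\end{equation}
This map is monotone on each ball. If $x$ and $y$ lie in different balls, then
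\[
\scal{x-y}{R_kx-R_ky}\geq1-4r_kL-2r_k(\diam P_k+2r_k)>0.
\]
By Corollary~\ref{c:DF}, and by taking a selection, $R_k$ extends to a bounded monotone map $R_k\colon X\to X^*$. Put
\[
\theta_k=\frac{2^{-k}}{1+\sup_{x\in X}\|R_kx\|}
\quad\text{and}\quad
R=\sum_{k\in\NN}\theta_kR_k.
\]
Then $R$ is bounded and monotone, and (B1) holds.

To check (B2), let $p\in P_k$, $0<r\leq r_k$, $x\in B(p,r)$ and $y\in X$. Write $b_0=\frac12(r^2-\|\cdot-p\|^2)_+$. If $y\in B(p,r)$, put $w=y$. Otherwise let $w$ be a point of the segment $[x,y]$ with $\|w-p\|=r$. In both cases $b_0(w)=b_0(y)$, and $y-x=a(w-x)$ for some $a\geq1$. Moreover, either $a=1$ or $b_0(w)=0$.

Monotonicity gives $\scal{y-x}{R_ky}\geq\scal{y-x}{R_kw}$. Using \eqref{e:Rk} at $x$ and $w$, and then \eqref{e:j}, we get
\begin{align*}
\scal{y-x}{R_ky-R_kx}+\scal{y-x}{j(x-p)}
&\geq a\scal{w-x}{j(w-p)}\\
&\geq a\big(b_0(x)-b_0(w)\big)\geq b_0(x)-b_0(y).
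\end{align*}
Multiply by $\theta_k$ and note that $\theta_k\scal{y-x}{R_ky-R_kx}\leq\Delta(x,y)$. This gives (B2) with $s=-\theta_kj(x-p)$.
\end{proof}

\section{The key construction}\label{s:key}

Step~1 of the following proof contains a derivation argument in the spirit of Szlenk \cite{Sz}. Step~3 is the usual argument behind the Banach--Mazur game; see \cite{Ox}.

\begin{proposition}\label{p:key}
Suppose that $X$ carries a bump system for $\Delta$. Let $Z$ be a topological space of $\pi$-weight at most $\kappa$, let $\Phi\colon Z\To X^*$ be a minimal usco, and let $M\subseteq Z$ be nonmeagre. Then there are a nonmeagre set $N\subseteq X$ and maps
\[
z\colon N\to M,\qquad v\colon N\to B_{X^*},\qquad F\colon N\to\RR
\]
such that $\Phi(z(N))$ is bounded and
\begin{equation}\label{e:key}
F(y)\geq F(x)+\scal{y-x}{x^*+v(x)}-\Delta(x,y)
\end{equation}
for all $x,y\in N$ and all $x^*\in\Phi(z(x))$.
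\end{proposition}

\begin{proof}
By Lemma~\ref{l:local}, we may replace $Z$ by an open subset and assume that $\Phi(Z)\subseteq cB_{X^*}$ and that $M$ is nonmeagre in each nonempty open subset of $Z$. Fix a $\pi$-base $\mathcal W$ of $Z$ with $|\mathcal W|\leq\kappa$. For a nonempty open set $U\subseteq Z$, put
\[
h_U(x)=\sup\{\scal{x}{x^*}\mid x^*\in\Phi(U)\}.
\]
Each $h_U$ is $c$-Lipschitz and vanishes at $0$, and $h_V\leq h_U$ when $V\subseteq U$.

For $n\in\NN$, an \emph{$n$-ball} is a ball $B=B(p,r)$ together with an index $k$ such that $p\in P_k$ and $0<r\leq\min\{r_k,1/n\}$. Its \emph{bump} and its \emph{height} are
\[
b_B=2^{-n}\cdot\tfrac12\theta_k\big(r^2-\|\cdot-p\|^2\big)_+
\quad\text{and}\quad
\eta_B=b_B(p)\in\left]0,2^{-n}\right].
\]
By (B1), each nonempty open subset of $X$ contains the closures of $\kappa$ pairwise disjoint $n$-balls of equal height.

We say that an $n$-ball $B$ with centre $p$ \emph{suits} a pair $(V,U)$ of nonempty open sets $V\subseteq U\subseteq Z$ if
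\[
h_V(p)>h_U(p)-\eta_B.
\]
Every $n$-ball suits $(U,U)$.

\medskip\noindent
\emph{Step 1. Suppose that the $n$-ball $B$, with centre $p$, suits $(V,U)$. Then there is a nonempty open set $U_B\subseteq V$ with the following two properties.}
\begin{itemize}
\item[(a)] $\scal{p}{x^*}>h_U(p)-\eta_B$ for all $x^*\in\Phi(U_B)$.
\item[(b)] The open set
\[
O_B^+=\{x\in B\mid h_{U_B}(x)+b_B(x)>h_U(x)\}
\]
contains the closures of pairwise disjoint $(n+1)$-balls $C_W$, indexed by the sets $W\in\mathcal W$ with $W\subseteq U_B$, such that $C_W$ suits $(W,U_B)$.
\end{itemize}

Choose $\varepsilon>0$ with $h_V(p)>h_U(p)-\eta_B+\varepsilon$. By Fact~\ref{f:usco}(ii), there is a nonempty open set $V_0\subseteq V$ such that
\[
\scal{p}{x^*}>h_U(p)-\eta_B+\varepsilon,\quad\forall x^*\in\Phi(V_0).
\]
Thus (a) holds for any choice of $U_B\subseteq V_0$. Moreover, for each nonempty open set $U'\subseteq V_0$ and each $x\in X$,
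\[
h_{U'}(x)+b_B(x)-h_U(x)\geq\varepsilon-2c\|x-p\|-|b_B(x)-b_B(p)|.
\]
Hence $p$ has an open neighbourhood $G\subseteq B$, \emph{independent of $U'$}, on which the left-hand side is positive. Choose pairwise disjoint $(n+1)$-balls $(C_\alpha)_{\alpha<\kappa}$ with closures in $G$, with centres $p_\alpha$, and with a common height $\eta$.

We claim that some nonempty open set $U'\subseteq V_0$ has the following property: for each nonempty open set $W\subseteq U'$, there are $\kappa$ indices $\alpha$ such that $C_\alpha$ suits $(W,U')$. Suppose not. Then we find nonempty open sets $V_0\supseteq V_1\supseteq V_2\supseteq\cdots$ such that, for each $i$,
\begin{equation}\label{e:szlenk}
h_{V_{i+1}}(p_\alpha)\leq h_{V_i}(p_\alpha)-\eta
\end{equation}
for all but fewer than $\kappa$ indices $\alpha$. Take $m$ with $m\eta>2c\sup_{x\in B}\|x\|$. Since $\kappa$ is infinite, some $\alpha$ satisfies \eqref{e:szlenk} for all $i<m$. Summing gives $m\eta\leq2c\|p_\alpha\|$, a contradiction. This proves the claim.

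Put $U_B=U'$. Since $|\mathcal W|\leq\kappa$, a recursion of length at most $\kappa$ assigns distinct indices $\alpha(W)$ to the sets $W\in\mathcal W$ contained in $U_B$, in such a way that $C_{\alpha(W)}$ suits $(W,U_B)$. Then (b) holds with $C_W=C_{\alpha(W)}$.

\medskip\noindent
\emph{Step 2. A tree.}
Each node $\nu$ of the tree will have a nonempty open \emph{region} $O_\nu\subseteq X$ and a nonempty open \emph{label} $U_\nu\subseteq Z$. It will be either \emph{active} or \emph{passive}. An active node of level $n$ also carries pairwise disjoint $(n+1)$-balls $C_W$, indexed by the sets $W\in\mathcal W$ with $W\subseteq U_\nu$, whose closures lie in $O_\nu$ and such that $C_W$ suits $(W,U_\nu)$. The root has level $0$, region $X$ and label $Z$, and it is passive.

Let $\nu$ be a node of level $n-1$. Choose a maximal family of pairwise disjoint $n$-balls with closures in $O_\nu$. If $\nu$ is active, we require this family to include the balls $C_W$ that $\nu$ carries. The union of the family is dense in $O_\nu$.

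Apply Step~1 to each ball $B$ of the family. Use the pair $(W,U_\nu)$ if $B$ is one of the balls $C_W$, and the pair $(U_\nu,U_\nu)$ otherwise. The ball $B$ then produces at most two children of $\nu$:
\begin{itemize}
\item an active child with region $O_B^+$ and label $U_B$, which carries the balls from (b);
\item a passive child with region $B\smallsetminus\overline{O_B^+}$ and label $U_\nu$, provided that this region is nonempty.
\end{itemize}
The regions of level $n\geq1$ are pairwise disjoint, have diameter at most $2/n$, and have dense union in $X$. The closure of the region of a child lies in the region of its parent. Labels decrease along branches, and every node has an active child.

We record one further property.
\begin{itemize}
\item[(T)] Let $\nu$ be active, let $V\subseteq U_\nu$ be nonempty and open, and let $G\subseteq X$ be dense and open. Then $\nu$ has an active proper descendant $\mu$ with $U_\mu\subseteq V$ and $O_\mu\subseteq G$.
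\end{itemize}
To see this, take $W\in\mathcal W$ with $W\subseteq V$. The ball $C_W$ produces a child $\nu'$ with $U_{\nu'}\subseteq W$. The nonempty open set $O_{\nu'}\cap G$ contains the region of some node of higher level, because regions of high level are small and have dense union. That node is a descendant of $\nu'$, and any of its active children serves as $\mu$.

By completeness, the regions along an infinite branch intersect in a single point. Distinct branches give distinct points. Let $N$ be the set of points that come from branches which contain infinitely many active nodes and whose labels have a common point in $M$. For $x\in N$, let $z(x)\in M$ be such a common point.

\medskip\noindent
\emph{Step 3. The set $N$ is nonmeagre.}
Let $(G_m)_{m\in\NN}$ be dense open subsets of $X$. We must find a point of $N\cap\bigcap_mG_m$. Fix an active node $\mu_0$ and put $\mathcal A_0=\{\mu_0\}$.

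Suppose that $\mathcal A_{m-1}$ has been defined. For each $\nu\in\mathcal A_{m-1}$, choose a maximal family of active proper descendants of $\nu$ that have pairwise disjoint labels and whose regions lie in $G_m$. By (T), the union of these labels is dense in $U_\nu$. Let $\mathcal A_m$ be the union of the chosen families.

By induction, the labels of the nodes in $\mathcal A_m$ are pairwise disjoint, and their union $H_m$ is a dense open subset of $U_{\mu_0}$. Since $M\cap U_{\mu_0}$ is nonmeagre, there is a point $\zeta\in M\cap\bigcap_mH_m$. Let $\mu_m$ be the unique node of $\mathcal A_m$ whose label contains $\zeta$. By uniqueness, $\mu_m$ is a proper descendant of $\mu_{m-1}$. The branch through the nodes $\mu_m$ gives a point of $N\cap\bigcap_mG_m$.

\medskip\noindent
\emph{Step 4. The inequality \eqref{e:key}.}
Fix $x\in N$ and $x^*\in\Phi(z(x))$. Let $O_n$ and $U_n$ be the region and the label of the level-$n$ node on the branch of $x$. For $n\geq1$, let $B_n$ be the $n$-ball that produced this node, and let $p_n$ be its centre. Let $I$ be the infinite set of levels at which the branch is active. Define
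\[
g_x=\sum_{n\in I}b_{B_n}
\quad\text{and}\quad
\varphi^x_n=h_{U_n}+\sum_{m\in I,\ m\leq n}b_{B_m}\quad(n\geq0).
\]
If $n\geq1$ and $n\notin I$, then $\varphi_n^x=\varphi_{n-1}^x$. If $n\in I$, then
\[
\varphi^x_n-\varphi^x_{n-1}=h_{U_n}+b_{B_n}-h_{U_{n-1}}.
\]
This function is positive on $O_n=O_{B_n}^+$ and nonpositive on $B_n\smallsetminus O_n$, by the definition of $O_{B_n}^+$. It is also nonpositive outside $B_n$, because $U_n\subseteq U_{n-1}$. So, for all $n\geq1$,
\begin{equation}\label{e:updown}
\varphi^x_n\geq\varphi^x_{n-1}\ \text{ on }O_n
\quad\text{and}\quad
\varphi^x_n\leq\varphi^x_{n-1}\ \text{ on }X\smallsetminus O_n.
\end{equation}
In particular, the bounded sequence $(\varphi_n^x(x))_n$ is nondecreasing. Let $F(x)$ be its limit.

For $n\in I$ we have $x^*\in\Phi(U_n)$, so (a) gives $h_{U_n}(p_n)-\scal{p_n}{x^*}<2^{-n}$. Since $\|x-p_n\|<1/n$, it follows that
\[
0\leq h_{U_n}(x)-\scal{x}{x^*}\leq2^{-n}+2c/n.
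\]
Letting $n\to\infty$ in $I$, we obtain
\begin{equation}\label{e:Fx}
F(x)=\scal{x}{x^*}+g_x(x).
\end{equation}

Now let $y\in N$ with $y\neq x$, and let $n$ be the first level at which the branches of $x$ and $y$ differ. Then $y\notin O_n$ and $\varphi^x_{n-1}=\varphi^y_{n-1}$. For $m>n$ we have $B_m\subseteq O_n$, and hence $b_{B_m}(y)=0$. Together with $x^*\in\Phi(U_n)$ and \eqref{e:updown}, this gives
\begin{equation}\label{e:Fy}
\scal{y}{x^*}+g_x(y)\leq\varphi_n^x(y)\leq\varphi^x_{n-1}(y)=\varphi^y_{n-1}(y)\leq F(y).
\end{equation}

Finally, $x\in B_n$ for each $n\in I$. By (B2), there are $s_n\in B_{X^*}$, independent of $y$ and $x^*$, such that
\[
b_{B_n}(y)\geq b_{B_n}(x)+2^{-n}\big(\scal{y-x}{s_n}-\Delta(x,y)\big),\quad\forall y\in X.
\]
Put $v(x)=\sum_{n\in I}2^{-n}s_n\in B_{X^*}$. Summing over $n\in I$ and using $\Delta\geq0$, we get
\begin{equation}\label{e:g}
g_x(y)\geq g_x(x)+\scal{y-x}{v(x)}-\Delta(x,y).
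\end{equation}
For $y\neq x$, inequality \eqref{e:key} follows from \eqref{e:Fx}, \eqref{e:Fy} and \eqref{e:g}. For $y=x$ it is trivial.
\end{proof}

\section{The converse of Stegall's theorem}\label{s:main}

The results of the last two sections combine into a realization theorem.

\begin{theorem}[Realization of minimal uscos]\label{t:real}
Let $Z$ be a topological space of $\pi$-weight at most $\kappa$, let $\Phi\colon Z\To X^*$ be a minimal usco, and let $M\subseteq Z$ be nonmeagre. Then there is a maximally monotone operator $A\colon X\To X^*$, with full domain and bounded range, such that the set
\[
\{x\in X\mid Ax\text{ contains a translate of }\Phi(z)\text{ for some }z\in M\}
\]
is nonmeagre.
\end{theorem}

\begin{proof}
Take $R$ and $\Delta$ from Proposition~\ref{p:bump}, and then $N$, $z$, $v$ and $F$ from Proposition~\ref{p:key}. Let $x,y\in N$, $x^*\in\Phi(z(x))$ and $y^*\in\Phi(z(y))$. Adding \eqref{e:key} to the same inequality with $x$ and $y$ interchanged gives
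\[
\scal{x-y}{(x^*+v(x))-(y^*+v(y))}+2\scal{x-y}{Rx-Ry}\geq0.
\]
Thus the operator $x\mapsto\Phi(z(x))+v(x)+2Rx$, with domain $N$, is monotone. Its range is bounded, so Corollary~\ref{c:DF} provides the required extension $A$.
\end{proof}

We restate Theorem~\ref{t:intro} before proving it.

\begin{theorem}[Converse of Stegall's theorem]\label{t:main}
The following are equivalent.
\begin{enumerate}
\item $X$ has property $(M)$.
\item Each maximally monotone operator on $X$ with full domain and bounded range is generically single-valued.
\item $X$ has property $(S_\kappa)$.
\item Each minimal usco from a nonempty open subset of $X$ into $X^*$ is generically single-valued.
\end{enumerate}
\end{theorem}

\begin{proof}
``(i)$\Rightarrow$(ii)'': This is immediate.

``(ii)$\Rightarrow$(iii)'': Suppose that (iii) fails. Then some minimal usco $\Phi$, on a space of $\pi$-weight at most $\kappa$, is multivalued on a nonmeagre set $M$. The operator given by Theorem~\ref{t:real} is multivalued on a nonmeagre set, so (ii) fails.

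``(iii)$\Rightarrow$(iv)$\Rightarrow$(i)'': See Proposition~\ref{p:easy}(i).
\end{proof}

\begin{corollary}\label{c:perm}
Suppose that $X$ has property $(M)$. Then so do the following spaces.
\begin{enumerate}
\item Each closed subspace of $X$.
\item Each finite power of $X$, as well as $c_0(X)$ and $\ell_p(X)$ for $1\leq p<\infty$.
\item $X\times Y$, whenever $Y$ has $(M)$ and $\dens Y=\dens X$.
\item Each Banach space that contains a dense continuous linear image of $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{t:main}, $X$ has $(S_\kappa)$. So does the space $Y$ in (iii): apply the same theorem if $Y$ is infinite-dimensional, and Fact~\ref{f:stegall} otherwise. By Proposition~\ref{p:easy}(ii) and (iii), all the listed spaces have $(S_\kappa)$. Their densities are at most $\kappa$, so Proposition~\ref{p:easy}(i) applies.
\end{proof}

\begin{remark}
Theorem~\ref{t:real} transfers other generic properties of the values as well. For instance, suppose that all maximally monotone operators on $X$ with full domain have norm compact values outside a meagre set. Then the same is true of all minimal uscos from spaces of $\pi$-weight at most $\kappa$ into $X^*$.
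\end{remark}

\section{Convex functions}\label{s:convex}

When the map that compensates for the bumps is a selection of a subdifferential, Proposition~\ref{p:key} produces a convex function. We give a condition under which this can be arranged.

\begin{definition}
We say that $X$ has a \emph{large $c_0$-system} if there are bounded families $(e_\gamma)_{\gamma\in\Gamma}$ in $X$ and $(f_\gamma)_{\gamma\in\Gamma}$ in $X^*$, with $|\Gamma|=\kappa$, that are biorthogonal and satisfy $(\scal{x}{f_\gamma})_{\gamma\in\Gamma}\in c_0(\Gamma)$ for all $x\in X$.
\end{definition}

\begin{example}\label{ex:c0}
A bounded fundamental biorthogonal system, that is, one for which the vectors $e_\gamma$ span a dense subspace, is a large $c_0$-system. By the open mapping theorem, $X$ also has a large $c_0$-system whenever $c_0(\kappa)$ or some $\ell_p(\kappa)$, $1\leq p<\infty$, is a quotient of $X$.
\end{example}

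\begin{proposition}\label{p:cbump}
Suppose that $X$ has a large $c_0$-system. Then there are a Lipschitz convex function $\psi\colon X\to\RR$, a selection $R$ of $\partial\psi$, and a bump system for
\[
\Delta(x,y)=\psi(y)-\psi(x)-\scal{y-x}{Rx}.
\]
\end{proposition}

\begin{proof}
After rescaling, we may assume that $\|e_\gamma\|\leq1$ and $\|f_\gamma\|\leq L$. Let $D\subseteq X$ be dense with $|D|=\kappa$. Partition $\Gamma$ into sets $\Gamma_{m,d}$ of cardinality $\kappa$, indexed by $m\in\NN$ and $d\in D$, and put $\Gamma_m=\bigcup_{d\in D}\Gamma_{m,d}$. For $m,n\in\NN$, define
\begin{align*}
D_{m,n}&=\Big\{d\in D\ \Big|\ \|d\|\leq n,\ \sup_{\gamma\in\Gamma_m}|\scal{d}{f_\gamma}|\leq\frac1{4n}\Big\},\\
P_{m,n}&=\Big\{d+\frac1ne_\gamma\ \Big|\ d\in D_{m,n},\ \gamma\in\Gamma_{m,d}\Big\}.
\end{align*}
Let $d\in D$ and $n\geq\|d\|$. Only finitely many $\gamma$ satisfy $|\scal{d}{f_\gamma}|>1/(4n)$, so $d\in D_{m,n}$ for some $m$. Hence each nonempty open set contains $\kappa$ points of a single set $P_{m,n}$. Enumerate the nonempty sets $P_{m,n}$ as $(P_k)_{k\in\NN}$.

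Fix $P_k=P_{m,n}$. For $p=d+e_\gamma/n\in P_k$, put $t_p=f_\gamma$. The index $\gamma$ determines $d$. Biorthogonality shows that $p$ in turn determines $\gamma$, and that
\[
\scal{p}{t_p}\geq\frac3{4n}
\quad\text{and}\quad
\scal{q}{t_p}\leq\frac1{4n}
\qquad\text{for distinct }p,q\in P_k.
\]
Put $r_k=1/\big(2n(2L+2n+3)\big)$. Distinct points of $P_k$ are at distance at least $1/(2nL)\geq2r_k$, so (B1) holds.

Let $H(u)=\frac12\|u\|^2$ if $\|u\|\leq r_k$, and $H(u)=r_k\|u\|-\frac12r_k^2$ otherwise. This function is convex and $r_k$-Lipschitz. Define
\[
\psi_k(x)=\sup_{q\in P_k}\big(\scal{x}{t_q}+H(x-q)\big).
\]
Since $P_k\subseteq(n+1)B_X$, the function $\psi_k$ is finite, convex and $(L+1)$-Lipschitz. If $p\in P_k$ and $x\in B(p,r_k)$, then the supremum is attained at $q=p$. Indeed, for $q\neq p$,
\[
\scal{x}{t_q}+H(x-q)\leq\frac1{4n}+Lr_k+(2n+3)r_k=\frac3{4n}-Lr_k\leq\scal{x}{t_p}.
\]

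Let $R_k$ be a selection of $\partial\psi_k$, and put
\[
\Delta_k(x,y)=\psi_k(y)-\psi_k(x)-\scal{y-x}{R_kx}\geq0.
\]
Set
\[
\theta_k=\frac{2^{-k}}{(2L+1)(1+|\psi_k(0)|)},\qquad
\psi=\sum_{k\in\NN}\theta_k\psi_k,\qquad
R=\sum_{k\in\NN}\theta_kR_k.
\]
Then $\psi$ is Lipschitz and convex, $R$ is a selection of $\partial\psi$, and $\Delta=\sum_k\theta_k\Delta_k$.

To check (B2), let $p\in P_k$, $0<r\leq r_k$ and $b_0=\frac12(r^2-\|\cdot-p\|^2)_+$. For all $y\in X$,
\[
b_0(y)+\psi_k(y)\geq b_0(y)+H(y-p)+\scal{y}{t_p}\geq\tfrac12r^2+\scal{y}{t_p},
\]
with equality throughout on $B(p,r)$. Therefore, for $x\in B(p,r)$ and $y\in X$,
\[
b_0(y)\geq b_0(x)+\scal{y-x}{t_p-R_kx}-\Delta_k(x,y).
\]
Multiplying by $\theta_k$ gives (B2) with $s=\theta_k(t_p-R_kx)$.
\end{proof}

\begin{theorem}\label{t:convex}
Suppose that $X$ has a large $c_0$-system. Then $X$ is weak Asplund if and only if it has property $(M)$.
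\end{theorem}

\begin{proof}
By Fact~\ref{f:stegall}, $(M)$ implies that $X$ is weak Asplund. Conversely, suppose that $X$ fails $(M)$. By Theorem~\ref{t:main}, some minimal usco $\Phi$, on a space of $\pi$-weight at most $\kappa$, is multivalued on a nonmeagre set $M$. Apply Proposition~\ref{p:key} with the bump system of Proposition~\ref{p:cbump}. Then \eqref{e:key} reads
\[
(F+\psi)(y)\geq(F+\psi)(x)+\scal{y-x}{x^*+v(x)+Rx}
\]
for all $x,y\in N$ and $x^*\in\Phi(z(x))$.

For $y\in X$, let $f(y)$ be the supremum of the right-hand side over all $x\in N$ and $x^*\in\Phi(z(x))$. Then $f$ is a supremum of affine functions with a common Lipschitz constant, and $f=F+\psi$ on $N$. So $f$ is a finite Lipschitz convex function on $X$, and
\[
\Phi(z(x))+v(x)+Rx\subseteq\partial f(x),\quad\forall x\in N.
\]
Hence $f$ is not G\^ateaux differentiable at any point of the nonmeagre set $N$.
\end{proof}

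Adding a Hilbert space factor removes the extra hypothesis.

\begin{theorem}[Characterization by convex functions]\label{t:hilbert}
The space $X$ has property $(M)$ if and only if $X\times\ell_2(\kappa)$ is weak Asplund.
\end{theorem}

\begin{proof}
Put $Y=X\times\ell_2(\kappa)$. If $X$ has $(M)$, then $Y$ has $(M)$ by Fact~\ref{f:stegall} and Corollary~\ref{c:perm}(iii). So $Y$ is weak Asplund.

Conversely, $Y$ has density $\kappa$, and it has a large $c_0$-system by Example~\ref{ex:c0}. If $Y$ is weak Asplund, then it has $(M)$ by Theorem~\ref{t:convex}. By Corollary~\ref{c:perm}(i), so does its closed subspace $X$.
\end{proof}

Combining Theorem~\ref{t:convex}, Example~\ref{ex:c0} and Corollary~\ref{c:perm} gives a partial answer to the subspace problem for weak Asplund spaces.

\begin{corollary}
Suppose that $X$ is weak Asplund and has a bounded fundamental biorthogonal system. Then $X$ has property $(M)$, and each closed subspace of each finite power of $X$ is weak Asplund.
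\end{corollary}

\begin{remark}
We do not decide here whether every weak Asplund space has property $(M)$. By Theorem~\ref{t:hilbert}, this is the same as asking whether $X\times\ell_2(\dens X)$ is weak Asplund whenever $X$ is.
\end{remark}

\end{document}
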